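\documentclass{article}

\usepackage{indentfirst}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{facts}[thm]{Known Facts}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Finite surgeries at distance two\\ and the pretzel knot $P(-2,3,9)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ni and Zhang showed that two finite surgery slopes on a hyperbolic knot in $S^3$ form one of seventeen pairs if they are at distance two, and one of ten pairs if both are non-cyclic. We prove that a pair at distance two always contains an icosahedral slope. This removes six of the seventeen pairs and two of the ten, and shows that tetrahedral surgeries on hyperbolic knots are integral. For each remaining pair at distance two, the knot is $P(-2,3,7)$ or has a toroidal surgery along a specified integer slope. We also prove that $22$ and $23$ are characterizing slopes for $P(-2,3,9)$, which identifies the knot behind the pair $\{22,23\}$.
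\end{abstract}

\section{Introduction}

Let $K$ be a knot in $S^3$ with exterior $M$. A slope $\gamma$ is {\it finite} if the Dehn filling $M(\gamma)$ has finite fundamental group. It is of $C$-type (or cyclic) if this group is cyclic. Otherwise $M(\gamma)$ is Seifert fibred over $S^2(2,2,n)$, $S^2(2,3,3)$, $S^2(2,3,4)$ or $S^2(2,3,5)$, and $\gamma$ is of $D$-, $T$-, $O$- or $I$-type respectively. After passing to the mirror image if necessary, we take all nontrivial finite slopes to be positive. We write $[p,q;r,s]$ for the $(p,q)$--cable of the torus knot $T(r,s)$.

Building on Culler--Gordon--Luecke--Shalen \cite{CGLS}, Boyer--Zhang \cite{BZ1,BZ2,BZ3}, Gu \cite{Gu} and Li--Ni \cite{LN}, Ni and Zhang \cite[Theorem~1.4]{NZ} proved the following.

\begin{facts}\label{known}
Let $K\subset S^3$ be a hyperbolic knot.
\newline
(1) Any two finite slopes of $K$ are at distance at most two. If there are three nontrivial ones, then $K=P(-2,3,7)$.
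\newline
(2) Two non-cyclic finite slopes of $K$ form one of the ten pairs
\[
\begin{array}{lllll}
\{22,23\},&\{28,29\},&\{50,52\},&\{56,58\},&\{91,93\},\\
\{99,101\},&\{43/2,21\},&\{53/2,27\},&\{103/2,52\},&\{113/2,56\}.
\end{array}
\]
(3) Two finite slopes of $K$ at distance two form the pair $\{17,19\}$ or one of the sixteen pairs in Table~\ref{table}.
\newline
Each pair in (2) and (3) comes with a sample knot $K_0$. The knots $K$ and $K_0$ have the same knot Floer homology, and the two slopes give the same manifolds on both.
\end{facts}

The sample knots for $\{17,19\}$, $\{22,23\}$ and $\{28,29\}$ are $P(-2,3,7)$, $P(-2,3,9)$ and an Eudave-Mu\~noz knot $-K(1,1,0)$. These are hyperbolic. All other sample knots are cables, and Ni and Zhang expect that nothing more occurs.

\begin{conj}[{\cite[Conjecture~1.8 (3)--(5)]{NZ}}]\label{conj}
Let $K$ be hyperbolic.
\newline
(a) Every nontrivial finite slope of $K$ is an integer.
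\newline
(b) Two finite slopes at distance two occur only for $P(-2,3,7)$.
\newline
(c) Two non-cyclic finite slopes occur only for $P(-2,3,9)$ and $-K(1,1,0)$.
\end{conj}

Later work has concentrated on slopes that are large compared with the genus $g=g(K)$. Ni \cite{Ni} bounded the exceptional slopes of hyperbolic L-space knots by $4g$. Schmalian and Sivek \cite{SS} proved that $P(-2,3,7)$ is the only hyperbolic knot with $g\le5$ and a finite slope greater than $4g-3$; see also Guo \cite{Guo}. This identifies the knot for $\{17,19\}$. For a hyperbolic knot of genus six with finite slope $22$ or $23$, they showed that the monodromy has the same dilatation as that of $P(-2,3,9)$. As far as we know, no pair has been removed from the lists in Known Facts~\ref{known}.

Our main result is the following.

\begin{thm}\label{main}
Let $K$ be a hyperbolic knot in $S^3$.
\newline
(1) If two finite slopes of $K$ are at distance two, then one of them is of $I$-type. Either $K=P(-2,3,7)$ and the slopes are $17$ and $19$, or they form one of the ten pairs
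\[
\begin{array}{llll}
\{43/2,1/0\},&\{53/2,1/0\},&\{77/2,1/0\},&\{83/2,1/0\},\\
\{103/2,1/0\},&\{113/2,1/0\},&\{37,39\},&\{41,43\},\\
\{91,93\},&\{99,101\}.
\end{array}
\]
For these ten pairs, surgery on $K$ along the integer slope $\eta$ of Table~\ref{table} is irreducible and toroidal.
\newline
(2) If $K$ has two non-cyclic finite slopes, then $K=P(-2,3,9)$ and the slopes are $22$ and $23$, or the slopes are $28$ and $29$, or $K$ has a toroidal surgery and the slopes form one of the six pairs
\[
\{43/2,21\},\ \{53/2,27\},\ \{103/2,52\},\ \{113/2,56\},\ \{91,93\},\ \{99,101\}.
\]
\end{thm}

\begin{cor}
Every $T$-type slope of a hyperbolic knot in $S^3$ is an integer. Parts (a) and (b) of Conjecture~\ref{conj} hold for every hyperbolic knot without a toroidal surgery.
\end{cor}

The identification of $P(-2,3,9)$ needs only one of its two finite slopes.

\begin{thm}\label{pretzel}
If $22$ or $23$ is a non-cyclic finite slope of a knot $K\subset S^3$, then $K=P(-2,3,9)$. In particular $22$ and $23$ are characterizing slopes for this knot.
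\end{thm}

For non-cyclic surgeries, this removes the genus restriction from the theorem of Schmalian and Sivek.

\begin{cor}\label{genus}
The only hyperbolic knots with a non-cyclic finite slope greater than $4g-3$ are $P(-2,3,7)$ and $P(-2,3,9)$.
\end{cor}

We do not prove Conjecture~\ref{conj} in full. The ten icosahedral pairs of Theorem~\ref{main}~(1) remain open, and we do not identify the knot for $\{28,29\}$.

The proof of Theorem~\ref{main}~(1) uses $PSL_2(\mathbb C)$-characters. Two finite slopes at distance two give a quotient of trace functions which takes the value $1$ only at characters of the two finite groups. Its degree on the character curve is therefore at most three, however large the Culler--Shalen norm may be. When neither slope is of $I$-type, this determines the peripheral trace functions on the curve explicitly, and they are those of a cable knot. Quotients of trace functions were used earlier by Dunfield \cite{Dun} for cyclic surgeries. The way we exclude hyperbolic fillings, and the use of reducible characters, follow \cite[Sections~4 and~5]{NZ}.

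The proof of Theorem~\ref{pretzel} starts from the description of the monodromy in \cite{SS}. In genus five that paper concludes with Tsang's classification \cite{Ts} of normalized dilatations below $6.854\ldots$. Here the normalized dilatation is about $12.85$, and we reconstruct the monodromy directly from one saddle connection. We use the edges of Agol's veering triangulation \cite{Ag} in Gu\'eritaud's description \cite{Gue}. The relation between crossings of such edges and fixed points is known; compare \cite{AFT}.

Section~\ref{sect:table} lists the pairs at distance two, and Section~\ref{sect:char} contains the degree bound. Theorem~\ref{main} is proved in Sections~\ref{sect:I} and~\ref{sect:II}, apart from its statement about $P(-2,3,9)$. Theorem~\ref{pretzel} and Corollary~\ref{genus} are proved in Section~\ref{sect:pretzel}.

\section{Table of finite slopes at distance two}\label{sect:table}

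Let $\mu$ and $\lambda$ be the meridian and longitude of $K$. We identify the slope $p/q$ with the class $\pm(p\mu+q\lambda)$ and call $p$ its {\it numerator}. If $\alpha$ and $\beta$ are at distance two, there is a basis $\eta,\eta'$ of $H_1(\partial M)$ such that, up to signs,
\[
\{\alpha,\beta\}=\{\eta+\eta',\ \eta-\eta'\}.
\]
Table~\ref{table} gives the sixteen pairs of Known Facts~\ref{known}~(3), with their types and sample knots taken from \cite{NZ}, together with such a basis.

\begin{table}[ht]
\centering
\caption{Pairs of finite slopes at distance two, other than $\{17,19\}$}\label{table}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$\alpha$&$\beta$&types&$K_0$&$g$&$\eta$&$\eta'$\\
\hline
$45/2$&$1/0$&$T,C$&$[11,2;3,2]$&7&22&23\\
$51/2$&$1/0$&$T,C$&$[13,2;3,2]$&8&26&25\\
21&23&$T,C$&$[11,2;3,2]$&7&22&$1/0$\\
27&25&$T,C$&$[13,2;3,2]$&8&26&$1/0$\\
\hline
50&52&$O,D$&$[17,3;3,2]$&19&51&$1/0$\\
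58&56&$O,D$&$[19,3;3,2]$&21&57&$1/0$\\
\hline
$43/2$&$1/0$&$I,C$&$[11,2;3,2]$&7&22&21\\
$53/2$&$1/0$&$I,C$&$[13,2;3,2]$&8&26&27\\
$77/2$&$1/0$&$I,C$&$[19,2;5,2]$&13&38&39\\
$83/2$&$1/0$&$I,C$&$[21,2;5,2]$&14&42&41\\
$103/2$&$1/0$&$I,C$&$[17,3;3,2]$&19&51&52\\
$113/2$&$1/0$&$I,C$&$[19,3;3,2]$&21&57&56\\
37&39&$I,C$&$[19,2;5,2]$&13&38&$1/0$\\
43&41&$I,C$&$[21,2;5,2]$&14&42&$1/0$\\
91&93&$I,T$&$[23,4;3,2]$&37&92&$1/0$\\
101&99&$I,T$&$[25,4;3,2]$&40&100&$1/0$\\
\hline
\end{tabular}
\end{table}

In a row with $K_0=[p,q;r,s]$ we have $\eta=pq>2g-1$ and
\begin{equation}\label{alex}
\Delta_K(t)=\Delta_{T(p,q)}(t)\,\Delta_{T(r,s)}(t^q).
\end{equation}
The roots of the first factor have order dividing $\eta$ and include all primitive $\eta$th roots of unity. The second factor is the cyclotomic polynomial of order $qrs\in\{12,18,20,24\}$, and $qrs$ does not divide $\eta$. Hence all roots of $\Delta_K$ are simple.

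\begin{rem}
Known Facts~\ref{known} (1) and (2) rest on the exclusion of certain pairs at distance three in \cite[Section~5]{NZ}. In the arXiv version, the roots of $\Delta_{T(3,2)}(t^2)$, $\Delta_{T(5,2)}(t^2)$ and $\Delta_{T(3,2)}(t^3)$ on the upper half circle are counted as $3$, $6$ and $4$. The correct numbers are $2$, $4$ and $3$, but the conclusions are unaffected. We indicate why, in the notation used there.

Cases 2 and 3 concern $45/2$ and $51/2$. These are excluded by Proposition~\ref{TC} below, which needs only the Alexander polynomials supplied by \cite{LN}. In Cases 5 and 6 the two icosahedral characters also factor through $M(40)$, which restores the bound $\|(40,1)\|\ge s+12$. In Cases 7 and 8, let $e\le3$ be the contribution of the characters of the $O$-type filling to the norm. The inequalities become $s\le4+e$ and $s+14+e\le3s+2$, and these are incompatible.
\end{rem}

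\section{$PSL_2(\mathbb C)$-characters and finite slopes at distance two}\label{sect:char}

Let $M$ be the exterior of a hyperbolic knot $K$, and let $X(M)$ be its $PSL_2(\mathbb C)$-character variety. For $\gamma\in H_1(\partial M)$ put $f_\gamma(\chi_\rho)=\tr^2\rho(\gamma)-4$. By a {\it curve} we mean a one-dimensional irreducible component $X_0$ of $X(M)$ containing an irreducible character. We regard $f_\gamma$ as a rational function on the smooth projective model $\widetilde X_0$, and write $Z_x(f_\gamma)\ge0$ for its order of vanishing at $x$. The following facts are all recalled in \cite[Sections~3--5]{NZ} or in the sources cited.

\begin{facts}\label{CS}
(1) For every $x\in\widetilde X_0$ there is a homomorphism $v_x\colon H_1(\partial M)\to\mathbb Q$ such that the order of the pole of $f_\gamma$ at $x$ is $|v_x(\gamma)|$. If $v_x\ne0$, its kernel is generated by a boundary slope. The holonomy character lies on a {\it norm curve}, that is, a curve on which no $f_\gamma$ with $\gamma\ne0$ is constant \cite{CGLS,BZ2}.
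\newline
(2) Let $\alpha$ be a finite slope which is not a boundary slope, and suppose that neither $f_\alpha$ nor $f_\gamma$ vanishes identically on $X_0$. If $Z_x(f_\alpha)>Z_x(f_\gamma)$, then $x$ is an irreducible character of $\pi_1(M(\alpha))$. See \cite[Propositions~1.5.2 and~1.6.1]{CGLS} and \cite{BZ1,BZ2}.
\newline
(3) Let $\alpha$ be a finite slope. The irreducible characters of $\pi_1(M(\alpha))$ are as follows: none for $C$-type; one, with image $A_4$, for $T$-type; two, with images $S_4$ and $S_3$, for $O$-type; two, with image $A_5$, for $I$-type; and only dihedral ones for $D$-type. Each is a smooth point of $X(M)$. On a curve through it, $f_\alpha$ vanishes to order one if the character is dihedral and to order two otherwise \cite{BZ1,BZ2}. The knot group has $(\det K-1)/2$ irreducible dihedral characters \cite{Kl}.
\newline
(4) Let $\xi$ be a simple root of $\Delta_K$ on the unit circle. Then there is a reducible character $\chi_\xi$ with
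\[
f_{p\mu+q\lambda}(\chi_\xi)=\xi^p+\xi^{-p}-2,
\]
lying on a curve on which $f_\mu$ is not constant \cite{FK,HPS}, \cite[Lemma~5.2]{NZ}.
\newline
(5) If $M(\gamma)$ is hyperbolic, each of its two discrete faithful characters lies on a curve on which $f_\gamma$ is not constant, and $f_\gamma$ vanishes there to order two \cite[Lemma~4.3 and the proof of Proposition~4.4]{NZ}.
\end{facts}

Now suppose that $K$ has finite slopes $\alpha,\beta$ as in a row of Table~\ref{table}. Since they are at distance two, neither is a boundary slope \cite[Theorem~2.0.3]{CGLS}. Call a character {\it exceptional} if it is an irreducible character of $\pi_1(M(\alpha))$ or of $\pi_1(M(\beta))$. By Known Facts~\ref{CS}~(3), a character of both groups must be dihedral.

Call a curve {\it admissible} if neither $f_\eta$ nor $f_{\eta'}$ vanishes identically on it and at least one of them is not constant. A norm curve is admissible. If $f_\eta$ and $f_{\eta'}$ are both constant on a curve, then every $v_x$ vanishes and every $f_\gamma$ is constant. So the curve through $\chi_\xi$ is admissible whenever $f_\eta$ and $f_{\eta'}$ do not vanish identically on it.

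On an admissible curve define
\[
w=\frac{f_\eta}{f_{\eta'}},\qquad A=\frac{f_\alpha}{f_{\eta'}},\qquad B=\frac{f_\beta}{f_{\eta'}}.
\]
Let $a$ and $b$ be eigenvalues of $\eta$ and $\eta'$ on a common eigenvector. Then $f_\eta=(a-a^{-1})^2$ and $f_{\eta'}=(b-b^{-1})^2$, and $f_\alpha,f_\beta$ are given by the same formula with $ab$ and $a/b$, in some order. Expanding gives
\[
f_\alpha f_\beta=(f_\eta-f_{\eta'})^2,\qquad f_\alpha+f_\beta=2f_\eta+2f_{\eta'}+f_\eta f_{\eta'}.
\]
Equivalently,
\begin{equation}\label{AB}
AB=(w-1)^2,\qquad A+B=2(w+1)+f_\eta .
\end{equation}

\begin{prop}\label{degree}
Let $X_0$ be an admissible curve.
\newline
(1) The function $w$ is not constant. The functions $f_\eta$, $f_{\eta'}$, $A$ and $B$ are finite wherever $w\ne0,\infty$.
\newline
(2) Every zero of $w-1$ on $\widetilde X_0$ is simple and is an exceptional character.
\newline
Consequently the sum of the degrees of $w$ over all admissible curves is at most the number of exceptional characters.
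\end{prop}

\begin{proof}[{\bf Proof}]
(1) Suppose that $v_x\ne0$. Since $\alpha$ and $\beta$ are not boundary slopes, $v_x(\eta\pm\eta')\ne0$. Thus $|v_x(\eta)|\ne|v_x(\eta')|$, and $w$ has a zero or a pole at $x$. Such a point exists because $X_0$ is admissible. It follows that $w$, $f_\alpha$ and $f_\beta$ are not constant, and that $f_\eta$ and $f_{\eta'}$ are finite wherever $w\ne0,\infty$. At those points $A$ and $B$ are finite too, since by (\ref{AB}) they are the roots of a monic quadratic with finite coefficients.

(2) Suppose that $w(x)=1$. By (\ref{AB}) one of $A$ and $B$ vanishes at $x$, say $A$. Then $Z_x(f_\alpha)>Z_x(f_{\eta'})$. By Known Facts~\ref{CS}~(2), $x$ is the character of an irreducible representation $\rho$ of $\pi_1(M(\alpha))$.

As $\alpha,\eta'$ is a basis, $\rho(\eta')$ generates the finite group $\rho(\pi_1(\partial M))$. This group is nontrivial because $\mu$ normally generates $\pi_1(M)$. Hence $f_{\eta'}(x)\ne0$, and (\ref{AB}) gives
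\[
2Z_x(w-1)=Z_x(f_\alpha)+Z_x(f_\beta).
\]
Note that $\rho(\beta)=\rho(\eta')^{\pm2}$. If $\rho(\eta')$ has order greater than two, then $f_\beta(x)\ne0$ and $Z_x(f_\alpha)\le2$. If it has order two, then $\rho$ factors through both fillings, so it is dihedral and $Z_x(f_\alpha)=Z_x(f_\beta)=1$. In either case $Z_x(w-1)=1$.

Finally, an exceptional character is a smooth point of $X(M)$. It therefore accounts for at most one point of one $\widetilde X_0$.
\end{proof}

\section{Proof of Theorem~\ref{main}--Part (I)}\label{sect:I}

In this section we exclude the first six rows of Table~\ref{table}. Fix a norm curve $X_1$. There are at least two points $x\in\widetilde X_1$ with $v_x\ne0$. Indeed, if there were at most one, some $\gamma\ne0$ would lie in the kernel of every $v_x$, and $f_\gamma$ would be constant. In each case below we contradict this by showing that $f_\eta$ and $f_{\eta'}$ have poles at a single point.

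\begin{prop}\label{TC}
No hyperbolic knot realizes one of the first four rows of Table~\ref{table}.
\end{prop}

\begin{proof}[{\bf Proof}]
There is one exceptional character $\chi_T$. By Proposition~\ref{degree}, $X_1$ is the only admissible curve, and $w\colon\widetilde X_1\to\mathbb P^1$ is an isomorphism with $w(\chi_T)=1$.

The elements of order two do not normally generate $A_4$. So at $\chi_T$ the peripheral subgroup has image of order three, and each of $\eta$, $\eta'$ and $\beta$ generates it. Hence $f_\eta=f_{\eta'}=f_\beta=-3$ and $B=1$ at this point. By Proposition~\ref{degree}~(1) and (\ref{AB}), $B$ has no zero or pole with $w\ne0,\infty$. Therefore
\[
B=w^k\qquad\text{for some }k\in\mathbb Z.
\]

By (\ref{alex}), $\xi=e^{\pi i/6}$ is a simple root of $\Delta_K$. In all four rows the numerator of $\eta$ is $\pm2$ modulo $12$, and those of $\eta'$ and $\beta$ are $\pm1$ modulo $12$. Thus at $\chi_\xi$ we have
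\[
f_\eta=-1,\qquad f_{\eta'}=f_\beta=\sqrt3-2.
\]
The curve through $\chi_\xi$ is admissible, so it is $X_1$. At this point $B=1$ and $w=2+\sqrt3$, which forces $k=0$.

Now (\ref{AB}) gives $A=(w-1)^2$ and
\[
f_\eta=w^2-4w,\qquad f_{\eta'}=w-4.
\]
The only pole is at $w=\infty$, a contradiction.
\end{proof}

\begin{prop}\label{OD}
No hyperbolic knot realizes the fifth or sixth row of Table~\ref{table}.
\end{prop}

\begin{proof}[{\bf Proof}]
Here $\eta'=\mu$, and $\det K=3$ by (\ref{alex}). So there are two exceptional characters. One is a character $\chi_O$ of $\pi_1(M(\alpha))$ with image $S_4$. The other is the unique irreducible dihedral character $\chi_D$, which factors through both fillings.

Every $PSL_2(\mathbb C)$-representation of a knot group has two lifts to $SL_2(\mathbb C)$, and they agree on classes with even numerator. Since $\eta\pm\mu$ have even numerators, their traces are well-defined regular functions on $X(M)$. In the notation preceding (\ref{AB}),
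\[
z=\frac{\tr(\eta+\mu)-\tr(\eta-\mu)}{f_\mu}=\frac{a-a^{-1}}{b-b^{-1}}
\]
is then a rational function on $X_1$ with $z^2=w$. By Proposition~\ref{degree}, $X_1$ is the only admissible curve, $z$ has degree one, and the points $z=\pm1$ are $\chi_O$ and $\chi_D$. Replacing $z$ by $-z$ if necessary, we assume that $z(\chi_O)=1$.

At $\chi_O$ the meridian normally generates $S_4$, so its order is two or four. Order two would make $\chi_O$ a character of $\pi_1(M(\beta))$, which it is not. So $\mu$ has order four and $\beta$ has order two. Thus $f_\mu=-2$, $f_\beta=-4$ and $B=2$ at $z=1$. At $z=-1$ the function $B$ has a simple zero. It has no other zero or pole with $z\ne0,\infty$. Therefore
\[
B=z^k(1+z)\qquad\text{for some }k\in\mathbb Z.
\]

By (\ref{alex}), $\xi=e^{\pi i/9}$ is a simple root of $\Delta_K$. In both rows $\eta\equiv\pm3$ and $\beta\equiv\pm2$ modulo $18$. Put $y=1+2\cos(\pi/9)$. At $\chi_\xi$ we have $f_\mu\ne0$ and
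\[
f_\eta=y^2f_\mu,\qquad f_\beta=(1+y)f_\mu .
\]
So $\chi_\xi$ lies on $X_1$, with $z=\pm y$ and $B=1+y$. If $z=-y$, then $y^k=(y+1)/(y-1)$. This is impossible, because $y>1+\sqrt2$ implies $1<(y+1)/(y-1)<y$. Hence $z=y$ and $k=0$.

Now (\ref{AB}) gives $A=(z-1)^2(z+1)$ and
\[
f_\eta=z^3-3z^2,\qquad f_\mu=z-3.
\]
The only pole is at $z=\infty$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{main}--Part (II)}\label{sect:II}

\begin{prop}\label{toroidal}
If a hyperbolic knot realizes one of the last ten rows of Table~\ref{table}, then $M(\eta)$ is irreducible and contains an incompressible torus.
\end{prop}

\begin{proof}[{\bf Proof}]
There are at most three exceptional characters. By Proposition~\ref{degree}, $w$ has at most three zeros on all admissible curves together, counted with multiplicity.

A reducing slope of a knot which is not cabled has absolute value at most $2g-1$ \cite{MS}. Since $\eta>2g-1$, the manifold $M(\eta)$ is irreducible.

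Suppose that $M(\eta)$ is hyperbolic. Under a discrete faithful representation of its fundamental group, the image of $\pi_1(\partial M)$ is nontrivial and is generated by the image of $\eta'$. That image is loxodromic, so $f_{\eta'}\ne0$. By Known Facts~\ref{CS}~(5), each of the two discrete faithful characters lies on an admissible curve and is a double zero of $w$. This gives four zeros, which is too many.

Next let $\xi$ run over the primitive $\eta$th roots of unity in the upper half plane. There are at least five of them. They are simple roots of $\Delta_K$ and give distinct characters $\chi_\xi$. The numerator of $\eta'$ is $\pm1$ modulo $\eta$, so $f_\eta(\chi_\xi)=0$ and $f_{\eta'}(\chi_\xi)\ne0$. If $f_\eta$ does not vanish identically on the curve through $\chi_\xi$, then that curve is admissible and $\chi_\xi$ is a zero of $w$. This can happen for at most three values of $\xi$.

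Hence there is a curve $X_0$ on which $f_\eta\equiv0$ and $f_\mu$ is not constant. At all but finitely many $\chi_\rho\in X_0$, the element $\rho(\mu)$ is neither trivial nor parabolic. The element $\rho(\eta)$ commutes with it and has $\tr^2=4$, so it is trivial. Thus the character variety of $M(\eta)$ has positive dimension, and by Culler--Shalen theory \cite{BZ2} the irreducible manifold $M(\eta)$ is Haken.

By geometrization, an irreducible, atoroidal, non-hyperbolic rational homology sphere is Seifert fibred over a sphere with at most three cone points. Such a rational homology sphere is not Haken. So $M(\eta)$ is toroidal.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{main}}]
Part (1) follows from Known Facts~\ref{known}~(3) and Propositions~\ref{TC}, \ref{OD} and~\ref{toroidal}. For the pair $\{17,19\}$ the knot has genus five, so it is $P(-2,3,7)$ by \cite{SS}.

For part (2) we start from Known Facts~\ref{known}~(2). Proposition~\ref{OD} removes $\{50,52\}$ and $\{56,58\}$. Theorem~\ref{pretzel}, proved in the next section, deals with $\{22,23\}$. Each of the six pairs displayed in the theorem is at distance two or contains a slope at distance two from $\mu$. So Proposition~\ref{toroidal} applies to it.
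\end{proof}

\begin{rem}
The argument of Section~\ref{sect:I} does not extend to the last ten rows. There $w$ can have degree two or three, and $B$ need not be a function of $w$.
\end{rem}

\section{Proof of Theorem~\ref{pretzel}}\label{sect:pretzel}

Suppose that $22$ or $23$ is a non-cyclic finite slope of $K$. For homological reasons it is of $O$-type or $I$-type respectively. By \cite{Gu} (see \cite[Tables~2 and~3]{NZ}), $K$ has genus six and the same Alexander polynomial as $P(-2,3,9)$. Thus $\Delta_K(t)=P(-t)$, where
\begin{align*}
P(t)&=t^{12}+t^{11}-t^9-t^8-t^7-t^6-t^5-t^4-t^3+t+1\\
&=t^6(t+1+t^{-1})(t^5-t^3-1-t^{-3}+t^{-5}).
\end{align*}
This polynomial has exactly one real root $\delta>1$. It is simple, and $\delta=1.2612309\ldots$. In particular $K$ is not a torus knot or a cable of one, so it is hyperbolic \cite{BZ1}. We use the following result of Schmalian and Sivek \cite[Section~3]{SS}.

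\begin{facts}\label{SS}
Let $K$ be a hyperbolic knot of genus $g$ with a finite slope $r>4g-3$. Then $r\le4g-1$ and $K$ is fibred. The invariant foliations of its pseudo-Anosov monodromy are orientable, have no interior singularities, and have $4g-2$ prongs at the puncture. The degeneracy slope is $4g-2$, so the monodromy moves each prong to a neighbouring one.
\end{facts}

Fill in the puncture of the fibre with a point $p$. We obtain a translation surface $\Sigma$ of genus six and area one, whose only cone point $p$ has angle $22\pi$. The monodromy $\varphi$ is affine, and we orient $\Sigma$ so that it turns the horizontal and vertical separatrices at $p$ counterclockwise through the angle $\pi$. The map $-\varphi_*$ on $H_1(\Sigma)$ has characteristic polynomial $P$, and the derivative of $\varphi$ is $-\mathrm{diag}(\delta,\delta^{-1})$. We will show that these properties determine $\varphi$.

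An {\it edge} is a saddle connection $\sigma$ which is the diagonal of an immersed rectangle with horizontal and vertical sides and no cone point in its interior. There are no horizontal or vertical saddle connections, so the closed rectangle meets the cone point only at the two ends of $\sigma$. Let $a(\sigma)$ be the area of the rectangle. Call $\sigma$ {\it red} if its slope is positive and {\it blue} otherwise.

The two ends of $\sigma$ divide the angle at $p$ into two odd multiples of $\pi$. Orient $\sigma$ so that the counterclockwise angle from its initial end to its terminal end is $m\pi$ with
\[
m\in\{1,3,5,7,9,11\}.
\]
We call $m$ the {\it offset} of $\sigma$. There are $22$ quadrants at $p$ in which edges of the colour of $\sigma$ can begin. Number them counterclockwise by $\mathbb Z/22$, starting from the initial end of $\sigma$. Then $\varphi^k\sigma$ has its initial end in quadrant $k$ and its terminal end in quadrant $k+m$.

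For $k\ge1$ let $i_k$ be the number of points other than $p$ at which $\sigma$ crosses $\varphi^k\sigma$. Put $C_j=\delta^j+\delta^{-j}$.

\begin{lem}\label{edges}
(1) Some edge has $a(\sigma)\le1/(11\sqrt5)$.
\newline
(2) If $\sigma$ has offset $m$, then some edge $\tau$ of the other colour has $a(\tau)\le(C_m-2)\,a(\sigma)$.
\newline
(3) Every edge has $i_1=i_2=i_4=0$.
\end{lem}

\begin{proof}[{\bf Proof}]
(1) The surface has a triangulation by edges \cite{Gue}. It has one vertex and therefore $22$ triangles. Each triangle has sides of both colours, since otherwise one vertex would lie in the rectangle of the opposite side. Let $a_1,a_2$ be the rectangle areas of the two sides of the same colour, and let $a_3$ be that of the third side. Heron's formula for the quadratic form $xy$ gives the area $S$ of the triangle as
\[
4S^2=(a_1-a_2)^2+a_3^2+2a_3(a_1+a_2)\ge5\min(a_1,a_2,a_3)^2.
\]
Some triangle has $S\le1/22$, and the claim follows.

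(2) The terminal end of $\sigma$ and the initial end of $\varphi^m\sigma$ lie in the same quadrant. In nonnegative coordinates on this quadrant, the other ends of these edges are at $(x,y)$ and $(\delta^mx,\delta^{-m}y)$. Extend the rectangle $[0,x]\times[0,y]$ horizontally until its side meets a cone point $(x',y')$. Then $0<y'<y$. The extended rectangle and the rectangle of $\varphi^m\sigma$ contain no cone points in their interiors, so $x'\le\delta^mx$ and $y'\ge\delta^{-m}y$. The segment from $(x,y)$ to $(x',y')$ is an edge $\tau$ of the other colour, and
\[
a(\tau)\le(\delta^m-1)(1-\delta^{-m})xy=(C_m-2)\,a(\sigma).
\]

(3) Newton's identities applied to $\Delta_K$ give $\tr\varphi_*^4=1$, so the Lefschetz number of $\varphi^4$ is $1$. The point $p$ has index $1$ because its prongs are rotated, and every other fixed point of $\varphi^4$ has index $-1$. So $p$ is the only fixed point of $\varphi^4$. It remains to show that $i_k>0$ produces a fixed point of $\varphi^k$ other than $p$.

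Suppose that $\sigma$ is red; the blue case is symmetric. Starting at a crossing, develop the rectangles $R=[0,x]\times[0,y]$ of $\sigma$ and $R'$ of $\varphi^k\sigma$ into the plane. Let $(u,v)$ be the left end of $\varphi^k\sigma$. This edge is flatter than $\sigma$, so $(u,v)$ lies above the line through $\sigma$. If $u\ge0$, then the cone point $(u,v)$ lies in $R$ and is not an end of $\sigma$. If $u<0$ and $v\le0$, then the cone point $(0,0)$ lies in $R'$ and is not an end of $\varphi^k\sigma$. Both are impossible, so $u<0<v$. The same argument applies at the right end.

Thus the horizontal range of $R'$ contains that of $R$ in its interior, and the vertical range of $R$ contains that of $R'$ in its interior. The affine map $R\to R'$ induced by $\varphi^k$ therefore has a fixed point in the interior of $R\cap R'$.
\end{proof}

Each edge is a loop based at $p$. For $k\in\mathbb Z$ let $\sigma_k=(-\varphi_*)^k[\sigma]\in H_1(\Sigma)$. Define
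\[
b_k=\begin{cases}-\,\sigma_0\cdot\sigma_k&\text{if $\sigma$ is red,}\\ \phantom{-}\,\sigma_0\cdot\sigma_k&\text{if $\sigma$ is blue.}\end{cases}
\]
Then $b_{-k}=-b_k$, and $P(-\varphi_*)=0$ gives
\begin{equation}\label{rec}
b_{k+6}+b_{k+5}+b_{k-5}+b_{k-6}=\sum_{j=-3}^{3}b_{k+j}.
\end{equation}

\begin{lem}\label{crossings}
For $k\ge1$ we have $b_k=i_k+\ell_k$, where the numbers $\ell_k$ have the following values.
\newline
(1) If $\sigma$ is red, then $\ell_k=(-1)^{k+1}$ for $k\le m$, and $\ell_k=0$ for $m<k\le22-m$.
\newline
(2) If $\sigma$ is blue, then $\ell_k=(-1)^k$ for $k<m$, and $\ell_k=0$ for $m\le k\le21-m$.
\end{lem}

\begin{proof}[{\bf Proof}]
If $\sigma$ has holonomy $(x,y)$, then $\sigma_k$ has holonomy $(\delta^kx,\delta^{-k}y)$. So every crossing away from $p$ has the sign of $xy(\delta^{-k}-\delta^k)$ and contributes $+1$ to $b_k$.

Put $I(j)=1$ if an end of $\varphi^k\sigma$ in quadrant $j$ lies in the counterclockwise sector from the initial to the terminal end of $\sigma$, and $I(j)=0$ otherwise. The contribution of $p$ to $\sigma_0\cdot\sigma_k$ is
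\[
(-1)^k\bigl(I(k)-I(k+m)\bigr).
\]
Within a quadrant, an end of the flatter edge $\varphi^k\sigma$ precedes an end of $\sigma$ in the red case and follows it in the blue case. Hence $I(j)=1$ exactly for $j\in\{1,\dots,m\}$ in the red case, and exactly for $j\in\{0,\dots,m-1\}$ in the blue case. In the stated ranges $I(k+m)=0$, and the values of $\ell_k$ follow.
\end{proof}

The area $a(\sigma)$ can be read off from $b_1,\dots,b_6$.

\begin{lem}\label{area}
We have $a(\sigma)=F(\sigma)/\kappa$, where $\kappa=\delta^{-5}P'(\delta)=30.133\ldots$ and
\begin{align*}
F(\sigma)={}&C_5b_1+C_4(b_1+b_2)+C_3(b_2+b_3)+C_2(b_3+b_4-b_1)\\
&+C_1(b_4+b_5-b_1-b_2)+(b_5+b_6-b_1-b_2-b_3).
\end{align*}
With coefficients rounded to four decimal places,
\[
F=1.1568\,b_1+2.3761\,b_2+3.7240\,b_3+4.2735\,b_4+3.0541\,b_5+b_6.
\]
\end{lem}

\begin{proof}[{\bf Proof}]
Split $H_1(\Sigma;\mathbb R)$ into the plane on which $-\varphi_*$ has eigenvalues $\delta^{\pm1}$ and its symplectic complement, which is the kernel of the holonomy map. Since $\Sigma$ has area one, the intersection form on the plane is the determinant of the holonomy vectors. Thus $b_k$ is the sum of $a(\sigma)(\delta^k-\delta^{-k})$ and of terms coming from the other roots of $P$. The series $G(t)=\sum_{k\ge1}b_kt^k$ therefore has principal part $a(\sigma)/(1-\delta t)$ at $t=\delta^{-1}$.

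By (\ref{rec}) and $b_{-k}=-b_k$, the product $t^{-6}P(t)G(t)$ is a Laurent polynomial invariant under $t\mapsto t^{-1}$. Its coefficients at $t^{-5},\dots,t^0$ are the six expressions in the $b_k$ displayed in the statement. So its value at $\delta^{-1}$ is $F(\sigma)$. Comparing principal parts, and using $P'(\delta^{-1})=-\delta^{-10}P'(\delta)$, gives $F(\sigma)=\delta^{-5}P'(\delta)\,a(\sigma)$.

The numerical values follow from $C_1=2.05411$, $C_2=2.21936$, $C_3=2.50469$, $C_4=2.92554$ and $C_5=3.50469$, rounded to five places.
\end{proof}

\begin{lem}\label{special}
There is a red edge of offset $9$ with $i_1=\dots=i_{12}=0$.
\end{lem}

\begin{proof}[{\bf Proof}]
Call an edge {\it small} if $F<1.23$. Since $\kappa/(11\sqrt5)<1.226$, a small edge exists by Lemma~\ref{edges}~(1). We first list the possibilities for it.

By Lemmas~\ref{edges}~(3), \ref{crossings} and~\ref{area}, every edge satisfies
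\[
F=F_0+(C_3+C_2-1)\,i_3+(C_1+1)\,i_5+i_6,
\]
where $F_0$ is obtained by substituting $\ell_k$ for $b_k$. To three decimal places, $F_0$ takes the following values.
\[
\begin{array}{|c|c|c|c|c|}
\hline
&m=1&m=3&m=5&m=7,9,11\\
\hline
\text{red}&1.157&2.505&1.285&0.285\\
\text{blue}&0&1.219&1.769&-0.285\\
\hline
\end{array}
\]
The coefficients of $i_3$ and $i_5$ exceed $3$. So a small edge has $i_3=i_5=0$, and it is either red with $m\in\{1,7,9,11\}$ or blue with $m\ne5$.

Equation (\ref{rec}) with $k=1$ reads $b_6+b_7=b_3+2b_4+b_5$. For a small edge it becomes
\[
i_6+i_7=\ell_3+2\ell_4+\ell_5-\ell_6-\ell_7.
\]
By Lemma~\ref{crossings}, the right side is $-1$ for a blue edge with $m=7$, and $0$ in the other cases just listed. Hence $i_6=0$ and $F=F_0$. Since $F>0$, a small edge is red with $m=1$, blue with $m=3$, or red with $m\ge7$.

Suppose that there is a small red edge with $m=1$. By Lemma~\ref{edges}~(2) there is then a blue edge with $F\le(C_1-2)\cdot1.23<0.07$. This is not on the list, so that case does not occur. If there is a small blue edge with $m=3$, the same lemma gives a red edge with $F\le(C_3-2)\cdot1.23<0.63$. So in any case there is a small red edge with $m\ge7$.

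For this edge $(b_1,\dots,b_6)=(1,-1,1,-1,1,-1)$, and (\ref{rec}) gives
\[
(b_7,\dots,b_{12})=(1,-1,1,0,0,0).
\]
By Lemma~\ref{crossings}, $m=7$ would give $i_8=-1$, and $m=11$ would give $i_{11}=-1$. Hence $m=9$. Then $b_k=\ell_k$ for $1\le k\le12$, so all these $i_k$ vanish.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{pretzel}}]
Let $\sigma$ be the edge of Lemma~\ref{special}. The thirteen loops $\sigma,\varphi\sigma,\dots,\varphi^{12}\sigma$ meet only at $p$, so they form an embedded graph $\Gamma$. The initial end $s_j$ of $\varphi^j\sigma$ lies in quadrant $j$, and its terminal end $e_j$ lies in quadrant $j+9$. Within a quadrant, the end with the larger index comes first. So the cyclic order of the ends of $\Gamma$ at $p$ does not depend on $K$.

For the subgraph $\Gamma_0$ formed by the first twelve loops, this order is
\[
s_0,s_1,\dots,s_9,\ e_0,s_{10},\ e_1,s_{11},\ e_2,e_3,\dots,e_{11}.
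\]
To trace the boundary of a regular neighbourhood of $\Gamma_0$, pass from an end to the other end of the same loop, and then to the next end in this order. Starting from $s_0$ one obtains
\begin{gather*}
s_0,s_{10},e_{11},e_2,s_3,e_4,s_5,e_6,s_7,e_8,s_9,e_{10},\\
e_1,s_2,e_3,s_4,e_5,s_6,e_7,s_8,e_9,e_0,s_1,s_{11}.
\end{gather*}
All $24$ ends appear. The neighbourhood thus has one boundary component and genus six, and $\Sigma\setminus\Gamma_0$ is a disk.

It follows that the pair $(\Sigma,\Gamma)$, with its labelled and oriented loops, is determined up to homeomorphism. The map $\varphi$ sends each loop of $\Gamma_0$ to the next loop of $\Gamma$. By the Alexander trick, this determines $\varphi$ up to isotopy fixing $p$. Hence the mapping torus of $\varphi$ on $\Sigma\setminus\{p\}$, which is the complement of $K$, does not depend on $K$.

The knot $P(-2,3,9)$ satisfies the hypothesis of the theorem \cite{BH}. By \cite{GL}, $K$ is this knot or its mirror image. A nontrivial knot and its mirror image cannot both have a positive L-space surgery, so $K=P(-2,3,9)$.
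\end{proof}

\begin{proof}[{\bf Proof of Corollary~\ref{genus}}]
Let $r>4g-3$ be a non-cyclic finite slope of a hyperbolic knot $K$. If $g\le5$, then $K=P(-2,3,7)$ by \cite{SS}. Suppose that $g\ge6$. Since $r\le4g-1$, the slope is not an integer divisible by $4$, so it is not of $D$-type \cite[Lemma~3.3]{NZ}. The $T$-, $O$- and $I$-type slopes are listed with their genera in \cite[Tables~1--4]{NZ}. The only entries with $g\ge6$ and $r>4g-3$ are $r=22$ and $r=23$, with $g=6$. Theorem~\ref{pretzel} now applies.
\end{proof}

\end{document}
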